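\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BN}{\mathbb N}
\newcommand{\BR}{\mathbb R}
\newcommand{\CE}{\mathcal E}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\sm}{\smallsetminus}

\title{Characteristic covers of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every infinite-degree characteristic cover of an orientable surface is the disk, the flute, the Loch Ness monster or the spotted Loch Ness monster. This answers a question of Biringer, Chandran, Cremaschi, Tao, Vlamis, Wang and Whitfield. More generally, the infinite-degree regular covers to which a power of each Dehn twist lifts are exactly the self-similar surfaces. We list the orientable surfaces whose infinite geometrically characteristic covers all have one of the four types. We also settle the non-orientable version of the question, where there are exactly two exceptions.
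\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns how the symmetry of a covering map restricts the topology of the covering surface. Without symmetry there is almost no restriction: Biringer, Chandran, Cremaschi, Tao, Vlamis, Wang and Whitfield \cite[Proposition 1.1]{BCC} show that, among orientable borderless surfaces, each noncompact surface covers each surface with non-abelian fundamental group.

A cover of $S$ is \emph{characteristic} if its subgroup $N<\pi_1(S)$ is preserved by all automorphisms of $\pi_1(S)$. It is \emph{geometrically characteristic} if $N$ is preserved by the automorphisms that come from homeomorphisms. Four surfaces keep appearing as such covers: the disk, the \emph{flute} $\BR^2\sm\BZ^2$, the \emph{Loch Ness monster} (orientable, of infinite genus, with one end), and the \emph{spotted Loch Ness monster} (the latter minus an infinite closed discrete set). We call these the four \emph{standard surfaces}.

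\begin{question}[{\cite[Question 1.4]{BCC}}]\label{q}
Must an infinite-degree characteristic cover of an orientable borderless surface be standard?
\end{question}

For closed surfaces the answer is yes, by Atarihuana--Garc\'ia--Hidalgo--Quispe--Ram\'irez Maluendas \cite[Proposition 6.1]{AGH}. In \cite[Theorems 1.3, 1.5 and 1.7]{BCC} it is shown to be yes for all surfaces of finite type, even for geometrically characteristic covers, and for two classes of covers of infinite-type surfaces. These are the $\BZ/n\BZ$-homology covers and the covers that are not locally finite, where \emph{locally finite} means that compact subsurfaces have preimages with compact components. Non-abelian locally finite covers were left open.

\begin{theorem}[Characteristic covers]\label{thm:char}
Every infinite-degree characteristic cover $\tilde S$ of an orientable borderless surface $S$ is standard.

Suppose moreover that $S$ has infinite type and the cover is not universal. If $S$ has a puncture and the primitive elements of $\pi_1(S)$ have finite order in the deck group, then $\tilde S$ is the spotted Loch Ness monster. Otherwise it is the Loch Ness monster.
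\end{theorem}

For instance, the cover of an infinite-type surface defined by the subgroup generated by all cubes, singled out in \cite{BCC} as unknown, is a Loch Ness monster, and it is spotted exactly when $S$ has a puncture.

Theorem \ref{thm:char} comes from a result that needs much less symmetry.

\begin{definition}
A regular cover $\tilde S\to S$ is \emph{twistable} if every Dehn twist of $S$ has a nonzero power that lifts to a homeomorphism of $\tilde S$.

A \emph{tail} of $S$ is a closed, connected, noncompact subsurface whose boundary is a single circle. A tail is \emph{shallow} if the components of its preimage cover it with finite degree. The ends of these components are the \emph{shallow} ends of $\tilde S$. All other ends of $\tilde S$ are \emph{deep}.
\end{definition}

Geometrically characteristic covers are twistable, and so are regular covers to which a finite-index subgroup of the mapping class group lifts. So is every regular cover whose deck group is torsion: if a curve has order $n$ in the deck group, the $n$th power of its twist lifts to the simultaneous twist about its preimage.

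\begin{theorem}[One deep end]\label{thm:deep}
An infinite-degree twistable cover of an orientable borderless surface has exactly one deep end.
\end{theorem}

This contains \cite[Theorem 1.5]{BCC}, and the hypothesis is weaker even in finite type. Some hypothesis on twists is needed, because a genus two surface has two-ended cyclic covers. Regularity is needed too, because the Dehn twists of a thrice-punctured sphere lift to all of its covers.

Theorem \ref{thm:deep} leads to an exact list of homeomorphism types. Let $\CE$ be the end space of an orientable surface and $\CE_g$ the set of nonplanar ends. Following \cite{MR,MT}, a noncompact surface is \emph{self-similar} if its genus is $0$ or $\infty$ and, in every finite clopen partition of $\CE$, some part contains a clopen copy of the pair $(\CE,\CE_g)$.

\begin{theorem}[Twistable covers]\label{thm:ss}
An orientable borderless surface is an infinite-degree twistable cover of an orientable surface if and only if it is self-similar. If it is self-similar and has at most one nonplanar end, the cover can be chosen geometrically characteristic.
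\end{theorem}

So all infinite geometrically characteristic covers of orientable surfaces are self-similar, but they need not be standard. We can say exactly over which surfaces they are.

\begin{theorem}[Geometrically characteristic covers]\label{thm:geom}
Let $S$ be orientable and borderless. All infinite-degree geometrically characteristic covers of $S$ are standard if and only if either every planar end of $S$ is isolated, or $S\cong S^2\sm X$ where $X$ is one of the following:
\begin{enumerate}
\item a convergent sequence with its limit,
\item two disjoint copies of the space in (1),
\item a Cantor set,
\item a Cantor set together with one isolated point,
\item the compact set whose isolated points are dense and whose non-isolated points form a Cantor set.
\end{enumerate}
\end{theorem}

The space in (5) is unique up to homeomorphism, by Pe\l czy\'nski \cite{Pel}. Finally, we remove orientability from Question \ref{q}. Call a surface \emph{nearly standard} if it is standard, or is the one-ended surface with infinitely many crosscaps, or is that surface minus an infinite closed discrete set.

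\begin{theorem}[Non-orientable surfaces]\label{thm:non}
Let $S$ be non-orientable and borderless. All infinite-degree characteristic covers of $S$ are nearly standard if and only if $S$ is neither the Klein bottle nor the closed surface with three crosscaps.
\end{theorem}

Geometrically characteristic covers have been used to build injections between big mapping class groups, see \cite{ALM,CHJ}. We do not determine which self-similar surfaces with more than one nonplanar end arise as such covers, and over non-orientable surfaces we treat only characteristic covers.

\subsection{Ideas of the proofs}
The strategy of turning ends into an action on a tree, and then finding a fixed point by Serre's criterion, is due to Aramayona--Leininger--McLeay \cite[Proposition 3.3]{ALM} and was developed in \cite[\S3.1]{BCC}. We change both steps.

First, we build the tree from the whole deck group, using the almost stability theorem of Dicks and Dunwoody. This requires no finite generation, so it makes no difference whether the cover is locally finite.

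Second, the fixed point argument of \cite{BCC} uses homeomorphisms that permute boundary components, and these need not extend from a subsurface to $S$. We use only powers of twists. An action with no fixed point produces a curve $\alpha$ of finite order in the deck group. We then find a curve $\beta$ such that twisting $\alpha$ about $\beta$ makes it hyperbolic. This is impossible if the twist lifts.

\subsection{Outline of the paper}
Section \ref{sec:back} collects background. In \S\ref{sec:twist} we prove Theorems \ref{thm:deep} and \ref{thm:ss}. In \S\ref{sec:char} we prove Theorems \ref{thm:char}, \ref{thm:geom} and \ref{thm:non}.

\section{Background}\label{sec:back}

\subsection{Conventions}
Surfaces and subsurfaces are connected and second countable. Throughout, $S$ is borderless and $\pi\colon\tilde S\to S$ is a connected regular cover, with subgroup $N$ and deck group $Q=\pi_1(S)/N$. For a subsurface $X\subset S$, let $Q_X$ be the image of $\pi_1(X)$ in $Q$. It is defined up to conjugacy, and it is the stabilizer of a component of $\pi^{-1}(X)$. Thus a tail $U$ is shallow if and only if $Q_U$ is finite.

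A \emph{curve} is a simple closed curve. It is \emph{torsion} if it has finite order in $Q$, that is, if the components of its preimage are compact. A homeomorphism of $S$ that lifts to a homeomorphism of $\tilde S$ therefore permutes the torsion curves. A two-sided curve in a compact surface is \emph{essential} if it neither bounds a disk nor is parallel to the boundary. An element of a free group is \emph{primitive} if it belongs to a basis.

\subsection{Classification of surfaces}
Orientable borderless surfaces are classified by the genus and the pair $(\CE,\CE_g)$. For non-orientable surfaces with a non-orientable end, one records the set of non-orientable ends as well \cite{Ric}. We also use the standard extension to surfaces with compact boundary. A \emph{puncture} is an isolated planar end. A tail has finite type exactly when all its ends are punctures.

A \emph{core} of $S$ is a compact subsurface $K$ such that every component of $S\sm\Int K$ is a tail. We call these components the tails of $K$. Every surface is exhausted by cores \cite{AS}. A closed surface is its own core.

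\begin{lemma}[{cf.\ \cite[\S3.2]{BCC}}]\label{lem:free}
Let $U$ be a tail with boundary loop $c$. Then $\pi_1(U)=\langle c\rangle*B$ with $B$ free, and $\pi_1(S)=\pi_1(S\sm\Int U)*B$. If $K$ is a core, then $\pi_1(K)$ is a free factor of $\pi_1(S)$. If $N$ is characteristic, then $N\cap\pi_1(K)$ is characteristic in $\pi_1(K)$.
\end{lemma}

\begin{proof}
Cut $U$ along a proper ray starting on $\partial U$, and let $B$ be the fundamental group of the result. Van Kampen's theorem gives both decompositions. Applying it to all tails of $K$ shows that $\pi_1(K)$ is a free factor. Automorphisms of a free factor extend, which gives the last claim.
\end{proof}

\subsection{Group actions on trees}
Actions on trees are simplicial and without inversions; see \cite{Ser}. An element or subgroup is \emph{elliptic} if it fixes a vertex. Finite subgroups are elliptic. Other elements are \emph{hyperbolic}, and translate along an axis. When $Q$ acts on a tree, we apply these words to curves and subsurfaces of $S$ through their images in $Q$.

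Let $F$ be a finite subtree and $u$ a leaf of $F$. We say that $g$ \emph{pivots at} $u$ if it fixes $u$ and moves the edge of $F$ at $u$.

\begin{lemma}\label{lem:pivot}
Suppose $g_1,\dots,g_m$ pivot at leaves $u_1,\dots,u_m$ of $F$, where $u_i\ne u_{i+1}$ for all $i$ modulo $m$. Then $g_1\cdots g_m$ is hyperbolic.
\end{lemma}

\begin{proof}
Extend the indices periodically and put $p_i=g_1\cdots g_{i-1}u_i$. The segments $[p_i,p_{i-1}]$ and $[p_i,p_{i+1}]$ are the images under $g_1\cdots g_{i-1}$ of $[u_i,u_{i-1}]$ and $g_i[u_i,u_{i+1}]$. These start with different edges. So the $p_i$ lie in order on a geodesic ray, which $g_1\cdots g_m$ shifts along itself.
\end{proof}

If two elliptic subgroups have disjoint fixed trees, the shortest segment between these trees is their \emph{bridge}. An element fixing a point of each tree fixes the bridge pointwise. Any generating set of either subgroup contains an element that pivots at the corresponding end of the bridge. Since finitely many pairwise intersecting subtrees have a common point, Lemma \ref{lem:pivot} gives the following form of Serre's criterion \cite[I.6.5]{Ser}.

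\begin{lemma}[Serre's criterion]\label{lem:serre}
Let $G$ be generated by sets $X_1,\dots,X_n$, each generating an elliptic subgroup. If $xy$ is elliptic whenever $x\in X_i$, $y\in X_j$ and $i<j$, then $G$ is elliptic.
\end{lemma}

The next lemma is a standard transversality argument; compare \cite{Sha} and \cite[\S3.1]{BCC}.

\begin{lemma}\label{lem:curve}
Let $Q$ act on a tree $T$ with finite edge stabilizers. Suppose a compact subsurface $K\subset S$ is not elliptic, but its boundary curves are. Then $K$ contains an essential two-sided torsion curve.
\end{lemma}

\begin{proof}
Choose a $\pi_1(K)$-equivariant piecewise linear map from the universal cover of $K$ to $T$ that is transverse to the edge midpoints and sends each boundary component to a vertex. The last condition can be met because the boundary curves are elliptic. The preimage of the midpoints descends to a closed two-sided $1$-manifold $C\subset\Int K$. Each component of $C$ fixes an edge, so is torsion. Each component of $K\sm C$ fixes a vertex.

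By hypothesis $K$ is not a sphere, disk or annulus. If no component of $C$ were essential, the disks and boundary collars that they cut off would be nested or disjoint. The component of $K\sm C$ outside all of them would carry $\pi_1(K)$, and $K$ would be elliptic.
\end{proof}

Our trees come from the next theorem. The group $Q$ acts on functions $v\colon Q\to\{0,1\}$ by $(gv)(q)=v(g^{-1}q)$. Two functions are \emph{almost equal} if they differ at only finitely many points.

\begin{theorem}[{Dicks--Dunwoody \cite[Theorem III.8.5]{DD}}]\label{thm:DD}
Let $Q$ be any group. Every $Q$-invariant almost equality class of functions $Q\to\{0,1\}$ is the vertex set of a tree on which $Q$ acts with finite edge stabilizers.
\end{theorem}

\section{Twistable covers}\label{sec:twist}

\subsection{The deep end}
Theorem \ref{thm:deep} follows from two propositions. Neither assumes that $S$ is orientable.

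\begin{proposition}[From ends to trees]\label{prop:tree}
An infinite-degree regular cover has a deep end. If it has two, then $Q$ acts on a tree with finite edge stabilizers so that every sufficiently large core is not elliptic but has elliptic boundary curves.
\end{proposition}

\begin{proposition}[A fixed point theorem]\label{prop:fix}
Suppose the cover is twistable and $Q$ acts on a tree with finite edge stabilizers. Then every compact orientable subsurface $K\subset S$ with elliptic boundary curves is elliptic.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:deep}]
There is a deep end by Proposition \ref{prop:tree}. A second one would give a core contradicting Proposition \ref{prop:fix}.
\end{proof}

We begin with an observation about translates.

\begin{lemma}\label{lem:translate}
The $Q$-translates of a compact set $D\subset\tilde S$ do not accumulate at any shallow end.
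\end{lemma}

\begin{proof}
Let $\tilde U$ be a component of the preimage of a shallow tail. The map $\tilde U\to S$ is proper, so $\tilde U\cap\pi^{-1}(\pi(D))$ is compact. All translates of $D$ lie in $\pi^{-1}(\pi(D))$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:tree}}
An orbit of the infinite group $Q$ accumulates at some end, which is deep by Lemma \ref{lem:translate}.

Suppose that $\xi_0\neq\xi_1$ are deep ends, separated by a compact set $L\subset\tilde S$. Let $f\colon\tilde S\to\{0,1\}$ be the indicator function of the component of $\tilde S\sm L$ containing $\xi_1$. Then $f$ is locally constant off $L$, and $f=i$ near $\xi_i$. For $x\in\tilde S$, define
\[
f_x\colon Q\to\{0,1\},\qquad f_x(q)=f(q^{-1}x).
\]
We have $f_{gx}=gf_x$. If $D\subset\tilde S$ is compact and connected, all but finitely many of its translates miss $L$, and $f$ is constant on each of those. Taking $D$ to be a path shows that all the $f_x$ lie in one almost equality class, which is therefore invariant. Let $T$ be the tree that Theorem \ref{thm:DD} provides for this class.

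Choose a core $K_0$ with $\pi(L)\subset\Int K_0$. Let $U$ be a tail of $K_0$ and $\tilde U$ a component of $\pi^{-1}(U)$. Every translate of $\tilde U$ misses $L$, so $f_x$ is the same vertex for all $x\in\tilde U$. The stabilizer of $\tilde U$ fixes this vertex. Thus the tails of $K_0$ are elliptic, and so are the boundary curves of any core containing $K_0$.

We claim that $Q$ is not elliptic. A fixed vertex would be a constant function, say with value $i$. The set $W=\{f\ne i\}$, a neighborhood of $\xi_{1-i}$, would then meet every fiber of $\pi$ in a finite set. Now $\pi^{-1}(K_0)$ is covered by the translates of some compact connected set $D$, and $W$ meets only finitely many of these translates. For each tail $U$ of $K_0$, each component of $\pi^{-1}(U)$ is contained in $W$ or disjoint from it. Counting points in a fiber, $W$ contains only finitely many such components, each of finite degree over $U$. So $W$ lies in the union of a compact set and finitely many finite covers of tails. This makes $\xi_{1-i}$ shallow, which proves the claim.

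Finally, $Q$ is generated by $Q_{K_0}$ and by one conjugate of $Q_U$ for each of the finitely many tails $U$ of $K_0$. If every core were elliptic, then $Q_{K_0}$ and every element of $Q$ would be elliptic, and Lemma \ref{lem:serre} would contradict the claim. So some core is not elliptic, and then neither is any core containing it. \qed

\subsubsection{Proof of Proposition \ref{prop:fix}}
We induct on three times the genus of $K$ plus the number of its boundary components. Suppose $K$ is not elliptic. Lemma \ref{lem:curve} gives an essential torsion curve $\alpha\subset K$. The pieces obtained by cutting $K$ along $\alpha$ have smaller complexity and elliptic boundary curves, so they are elliptic by induction. Write $\tau_\beta$ for the twist about $\beta$. Since the cover is twistable,
\begin{equation}\label{eq:twist}
\text{for every curve $\beta\subset K$ there is $k\ge1$ with $\tau_\beta^{k}(\alpha)$ and $\tau_\beta^{-k}(\alpha)$ torsion.}
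\end{equation}
Choose a basepoint $p\in\alpha$, and let $a\in\pi_1(K,p)$ be the class of $\alpha$.

\medskip\noindent\emph{Case 1: $\alpha$ is nonseparating in $K$.}
Let $K'$ be the cut surface and let $p_-,p_+\in\partial K'$ be the two copies of $p$. The image $H$ of $\pi_1(K',p_-)$ in $\pi_1(K,p)$ fixes a vertex $v$. A simple proper arc in $K'$ from $p_-$ to $p_+$ closes up to a curve $\beta$ that crosses $\alpha$ once. Call its class $b\in\pi_1(K,p)$ a \emph{dual} element.

Every dual element $b$ is elliptic. Indeed, both $a$ and $bab^{-1}$ lie in $H$, so $a$ fixes $[b^{-1}v,v]$ pointwise. If $b$ were hyperbolic, this segment would contain an edge $e$ of its axis. For $k\neq0$, the element $b^ka$ would send $e$ to a different edge $b^ke$ of the axis, preserving the orientation of the axis. An automorphism with this property is hyperbolic. As $b^{\pm k}a$ represent the curves $\tau_\beta^{\pm k}(\alpha)$, in some order, this contradicts \eqref{eq:twist}.

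Now fix a dual element $b$, given by an arc $\delta$. Cutting $K'$ along $\delta$ leaves a connected surface. So $H$ is generated by $a$ and finitely many simple loops $h$ at $p_-$ that otherwise miss $\delta\cup\partial K'$ and have both ends on one side of $\delta$. The element $ab$ is dual. Orient each $h$ so that it returns to $p_-$ next to $\delta$. Smoothing the corner between $h$ and $\delta$ shows that $hb$ is dual. These generators of $H$, together with $b$, generate $\pi_1(K)$ and satisfy the hypothesis of Lemma \ref{lem:serre}. Hence $K$ is elliptic, a contradiction.

\medskip\noindent\emph{Case 2: $\alpha$ separates $K$ into $K_1$ and $K_2$.}
The groups $\pi_1(K_1,p)$ and $\pi_1(K_2,p)$ are elliptic, and their fixed trees are disjoint because $K$ is not elliptic. Let $[v_1,v_2]$ be their bridge, which $a$ fixes pointwise. Each $\pi_1(K_i,p)$ is generated by simple loops meeting $\partial K_i$ only at $p$. So there are such loops $x\subset K_1$ and $y\subset K_2$ that pivot at $v_1$ and $v_2$ respectively.

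Since $K$ is orientable, a regular neighborhood of $\alpha\cup x\cup y$ is a four-holed sphere. After orienting $x$ and $y$ suitably, it has standard boundary generators $w,x,y,z$ with $wxyz=1$ and $a=wx$. Let $\beta$ be the curve $xy$. The twist about $\beta$, in one of its two directions, fixes $w,z$ and conjugates $x,y$ by $xy$. For $k\geq1$, its $k$th power therefore sends $a$ to
\[
w(xy)^kx(xy)^{-k}=a(yx)^k(y^{-1}x^{-1})^k=(ay)\,x\,(yx)^{k-1}(y^{-1}x^{-1})^k .
\]
The elements $ay,y,y^{-1}$ pivot at $v_2$, and $x,x^{-1}$ pivot at $v_1$. These two kinds alternate cyclically in the last expression, which is hyperbolic by Lemma \ref{lem:pivot}. This contradicts \eqref{eq:twist}. \qed

\medskip
We record what a unique deep end says about the homeomorphism type.

\begin{lemma}\label{lem:standard}
Suppose the cover has infinite degree and exactly one deep end. Then the genus of $\tilde S$ is $0$ or $\infty$. The deep end is nonplanar if $\tilde S$ is nonplanar, and non-orientable if $\tilde S$ is non-orientable. Moreover, $\tilde S$ is nearly standard if and only if every shallow tail has finite type.
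\end{lemma}

\begin{proof}
By Lemma \ref{lem:translate}, the translates of any handle or M\"obius band in $\tilde S$ converge to the deep end. This gives the first claims.

The preimage of a shallow tail has infinitely many components. If some shallow tail has infinite type, then $\tilde S$ has infinitely many ends that are not punctures, so is not nearly standard. Otherwise all shallow ends are punctures, and there are none or infinitely many. The classification of surfaces then shows that $\tilde S$ is nearly standard.
\end{proof}

\subsection{Self-similar surfaces}
Here we prove Theorem \ref{thm:ss}. In this subsection, homeomorphisms between sets of ends must match the nonplanar ends, and a \emph{copy} is a clopen homeomorphic image. The next lemma is essentially the radial symmetry of Aougab--Patel--Vlamis \cite[\S5]{APV}. We prove the form that we need.

\begin{lemma}\label{lem:radial}
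A self-similar surface has an end $x$ such that $Y=\CE\sm\{x\}$ is homeomorphic to $\BN\times Y$, and such that $x\in\CE_g$ unless $\CE_g=\emptyset$.
\end{lemma}

\begin{proof}
Call an end \emph{large} if each of its neighborhoods contains a copy of $\CE$. By compactness and self-similarity there is a large end $x$. It is nonplanar if any end is.

Let $A\subset Y$ be compact and open, and let $W$ be an open neighborhood of $x$. Then $W\sm\{x\}$ contains a copy of $A$. To see this, take a copy $\phi(\CE)\subset W$. If $\phi(x)=x$, use $\phi(A)$. If not, $\phi(x)$ is a large end in $W\sm\{x\}$, so this set contains a copy of $\CE$.

Partition $Y$ into countably many compact open sets $A_i$. Choose inductively a sequence of disjoint subsets of $Y$ converging to $x$ that consists of infinitely many copies of each $A_i$. Their union is clopen in $Y$, so $Y\cong(\BN\times Y)\sqcup R$ for some $R$. Hence
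\[
\BN\times Y\cong(\BN\times Y)\sqcup Y\cong(\BN\times Y)\sqcup(\BN\times Y)\sqcup R\cong(\BN\times Y)\sqcup R\cong Y.\qedhere
\]
\end{proof}

We will also use a way of making geometrically characteristic covers. Let $P$ be an open set of planar ends of $S$ that is invariant under all homeomorphisms. \emph{Filling in} $P$ gives a surface $\hat S=S\cup P$, to which every homeomorphism of $S$ extends. The map $\pi_1(S)\to\pi_1(\hat S)$ is onto. So a geometrically characteristic cover of $\hat S$ restricts to a geometrically characteristic cover of $S$ with the same deck group.

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Suppose $\tilde S\to S$ is twistable of infinite degree, with $S$ orientable, and let $\xi$ be its deep end. Let $U_1,U_2,\dots$ be disjoint shallow tails that together contain every end of every shallow tail. For example, among the tails of the cores in an exhaustion, take the maximal shallow ones. Finite covers are proper, so each shallow end of $\tilde S$ lies over an end of some $U_j$. If $\tilde U_j$ is a component of $\pi^{-1}(U_j)$, it follows that
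\begin{equation}\label{eq:ends}
\CE(\tilde S)\sm\{\xi\}\cong\bigsqcup_j\BN\times\CE(\tilde U_j).
\end{equation}
Any neighborhood of $\xi$ contains all but finitely many of the compact open blocks on the right. Deleting finitely many blocks from $\CE(\tilde S)$ leaves a copy of $\CE(\tilde S)$, since each block occurs infinitely often. Together with Lemma \ref{lem:standard}, this shows that $\tilde S$ is self-similar.

Conversely, let $\Sigma$ be self-similar, with $x$ and $Y$ as in Lemma \ref{lem:radial}. Suppose first that $\CE_g\subset\{x\}$. Embed $Y$ as a closed subset of the Loch Ness monster $M$, inside a locally finite union of disjoint disks, and let $S=M\sm Y$. Filling in all planar ends of $S$ gives back $M$. Let $\tilde M$ be the universal cover of $M$ if $\Sigma$ is planar, and the $\BZ/2\BZ$-homology cover otherwise. In the second case $\tilde M$ is a Loch Ness monster, by \cite[Theorem 1.3]{BCC} or by Theorem \ref{thm:char}, whose proof does not use the present theorem. The restricted cover of $S$ is geometrically characteristic. It is $\tilde M$ minus a closed set homeomorphic to $\BN\times Y\cong Y$, so it is homeomorphic to $\Sigma$.

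Now let $\Sigma$ be any nonplanar self-similar surface. Choose disjoint handles converging to $x$, and a nonseparating curve $\gamma_n$ in the $n$th handle. Intersection numbers with the $\gamma_n$ define a surjection $\pi_1(\Sigma)\to\bigoplus_n\BZ/2\BZ$. The associated cover $\tilde\Sigma$ has torsion deck group, so is twistable. No tail containing $x$ is shallow. The remaining ends are partitioned by disjoint tails that miss every $\gamma_n$, and these tails are evenly covered. By \eqref{eq:ends}, the shallow ends of $\tilde\Sigma$ form a space homeomorphic to $\BN\times Y\cong Y$. Each handle is doubly covered by a two-holed torus, so $\tilde\Sigma$ is nonplanar, and hence so is its deep end. Therefore $\tilde\Sigma\cong\Sigma$.
\end{proof}

For infinite-genus surfaces without planar ends, the existence of self-covers like the last one also follows from \cite[Theorem 7.2]{APV}.

\section{Characteristic covers}\label{sec:char}

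\subsection{Orientable surfaces}
We deduce Theorem \ref{thm:char} from the following lemma, which holds whether or not $S$ is orientable.

\begin{lemma}\label{lem:chartail}
If $N\neq\pi_1(S)$ is characteristic, every shallow tail has finite type.
\end{lemma}

\begin{proof}
Let $U$ be a tail of infinite type. By Lemma \ref{lem:free}, $\pi_1(U)$ contains infinitely many members of a basis of $\pi_1(S)$. If $Q_U$ is finite, two of them, $x$ and $y$, have the same image in $Q$. Then $N$ contains the primitive element $xy^{-1}$, hence all primitive elements, so $N=\pi_1(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Characteristic covers are twistable, so $\tilde S$ is standard by Theorem \ref{thm:deep} and Lemmas \ref{lem:standard} and \ref{lem:chartail}.

Suppose $S$ has infinite type and $N\ne1$. Join the punctures of $S$ to non-puncture ends by a locally finite family of disjoint proper lines, one for each puncture. Cutting along these lines shows that $\pi_1(S)$ has a basis containing a loop $x_p$ around each puncture $p$. All primitive elements have the same order $n\in\{2,3,\dots,\infty\}$ in $Q$. By Lemma \ref{lem:chartail}, shallow ends exist exactly when $S$ has a puncture and $n<\infty$.

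If there are no shallow ends, $\tilde S$ is one-ended and not simply connected, so it is the Loch Ness monster. Otherwise it is the flute or the spotted Loch Ness monster, and its punctures are the shallow ends. Suppose it is the flute. Then $\pi_1(\tilde S)$ is normally generated by loops around the punctures, so $N$ is the normal closure of the elements $x_p^n$. Hence $Q$ is the free product of the nontrivial cyclic groups generated by our basis elements. A product of two distinct basis elements is then primitive and of infinite order in $Q$, contradicting $n<\infty$.
\end{proof}

\subsection{Geometrically characteristic covers}
Here we prove Theorem \ref{thm:geom}. By Theorem \ref{thm:deep} and Lemma \ref{lem:standard}, the question is whether some infinite geometrically characteristic cover of $S$ has a shallow tail of infinite type.

\subsubsection{Surfaces on the list}
Let $N$ be geometrically characteristic, and let $U$ be a tail of infinite type with $|Q_U|=m<\infty$. We show that $Q$ is finite.

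We use the following pigeonhole argument twice. Suppose $U$ contains a sphere with $m+1$ holes, with standard generators $x_1,\dots,x_m$ going around $m$ of them. Two of the products $1,\ x_1,\ x_1x_2,\ \dots,\ x_1\cdots x_m$ agree in $Q$. So $N$ contains some product $x_i\cdots x_j$ with $i\le j$, and this is represented by a curve enclosing the corresponding holes.

Suppose every planar end of $S$ is isolated. Then $U$ has infinite genus, and we can take the $x_i$ to be nonseparating curves in disjoint handles. The curve $x_i\cdots x_j$ is then nonseparating. All nonseparating curves are equivalent under homeomorphisms, so they all lie in $N$. They generate the fundamental group of each core of positive genus, so $Q=1$.

In cases (3) and (4), take the $x_i$ to bound disjoint tails whose end spaces are Cantor sets and which together miss part of the Cantor set in $X$. The curve $x_i\cdots x_j$ bounds a tail whose ends form a proper clopen subset of that Cantor set. All such curves are equivalent under homeomorphisms, so they all lie in $N$. All but at most one of the boundary curves of a large core are of this kind. Cores are planar here, so again $Q=1$.

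In cases (1), (2) and (5), we show that each core $K$ is carried into $U$ by a homeomorphism. This gives $|Q_K|\le m$ for all $K$, and hence $|Q|\le m$. In case (1), $S\sm\Int U$ is a disk with finitely many punctures. Choose another such disk $W$, disjoint from $K$, with the same number of punctures. In cases (2) and (5), shrink $U$ so that both it and its complement have infinitely many ends. Choose a tail $W$ disjoint from $K$ with the same property. In both cases, all infinite clopen subsets of $X$ with infinite complement are homeomorphic; for (5) this is \cite{Pel}. So in all three cases some homeomorphism of $S$ takes $W$ to $S\sm\Int U$, and it takes $K$ into $U$.

\subsubsection{Surfaces not on the list}
Now $S$ has a non-isolated planar end. We construct covers by filling in ends. If $S$ has positive genus, fill in all planar ends and restrict the universal cover of $\hat S$, which has infinite degree. A small tail around the non-isolated planar end has infinite type and is evenly covered.

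Otherwise $S=S^2\sm X$ with $X$ infinite. Let $I$ be the set of isolated points of $X$, and let $X'=X\sm I$.

Suppose $X'$ has an isolated point $e$. Since (1) and (2) are excluded, $|X'|\ge3$. Fill in $I$, and take the cover of $\hat S=S^2\sm X'$ defined by the normal closure of the cubes of all loops around punctures of $\hat S$. Its deck group is infinite. Indeed, it surjects onto the $(3,3,3)$ triangle group if $X'$ is finite, and onto the infinite group $H_1(\hat S;\BZ/3\BZ)$ otherwise. A small tail of $S$ around $e$ has infinite type, and its image in the deck group has order at most $3$.

Suppose instead that $X'$ is a Cantor set. Since (3), (4) and (5) are excluded, $|I|\ge2$ and $\overline I\ne X$. Fill in $X\sm\overline I$ and restrict the universal cover of $S^2\sm\overline I$, which has infinite degree. A small tail around a point of $X\sm\overline I$ has infinite type and is evenly covered. This proves Theorem \ref{thm:geom}. \qed

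\subsection{Non-orientable surfaces}
Here we prove Theorem \ref{thm:non}. We start with the exceptions. The universal abelian cover of the Klein bottle is an annulus, which is not nearly standard.

The closed surface with three crosscaps has fundamental group $\langle a,b,c\mid[a,b]=c^2\rangle$. Up to isotopy, $c$ is its only curve with orientable complement \cite{GM}, and every outer automorphism of the group is induced by a homeomorphism \cite{Man}. So the normal closure of $c^2$ is characteristic. The deck group is $\BZ^2*\BZ/2\BZ$, and the cover has a Cantor set of ends.

The projective plane has no infinite covers. For the remaining $S$, let $N$ be characteristic of infinite index. By Lemmas \ref{lem:standard} and \ref{lem:chartail}, it suffices to rule out two deep ends.

\subsubsection{Noncompact surfaces}
Suppose there are two deep ends. Proposition \ref{prop:tree} gives a tree and a non-orientable core $K$ that is not elliptic but has elliptic boundary curves. The group $G=\pi_1(K)$ is free of some finite rank $n$, and $N\cap G$ is characteristic in $G$ by Lemma \ref{lem:free}.

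By Lemma \ref{lem:serre}, some primitive element of $G$ is hyperbolic. So all primitive elements have infinite order in $Q$. A nonseparating curve in $K$ is primitive, because some proper arc crosses it exactly once. Thus every torsion curve in $K$ separates.

\emph{No free factor of $G$ of rank $n-1$ injects into $Q$.} Lemma \ref{lem:curve} gives an essential torsion curve $\alpha$. It cuts $K$ into $K_1$ and $K_2$, where we may assume that $K_2$ meets $\partial K$. Cutting $K_2$ along an arc from $\alpha$ to $\partial K$ shows that $\pi_1(K_2)=\langle\alpha\rangle*B$, where $B\ne1$ since $K_2$ is not an annulus. Hence $G=\pi_1(K_1)*B$, and $N$ contains a nontrivial element of a proper free factor. Automorphisms of $G$ act transitively on free factors of rank $n-1$, so the claim follows.

\emph{Some primitive element is elliptic.} Take a maximal family of disjoint two-sided torsion curves in $K$ such that no complementary piece is a disk or annulus. By Lemma \ref{lem:curve} and maximality, every piece is elliptic. The curves all separate, so some piece is non-orientable. A one-sided curve in that piece is an elliptic primitive element $a$.

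Extend $a$ to a basis $a,b_1,\dots,b_{n-1}$ of $G$, and let $v$ be a vertex fixed by $a$. Some $b_j$ moves $v$. Replacing each $b_i$ that fixes $v$ by $b_ib_j$, we may assume that all the $b_i$ move $v$. Since $a$ has infinite order in $Q$ and edge stabilizers are finite, $\langle a\rangle$ acts freely on the edges at $v$. Put $y_i=a^{k_i}b_ia^{-l_i}$, so that
\[
[v,y_iv]=a^{k_i}[v,b_iv],\qquad [v,y_i^{-1}v]=a^{l_i}[v,b_i^{-1}v].
\]
We can choose the exponents so that these $2(n-1)$ segments start with different edges. For a nontrivial reduced word $z_1\cdots z_r$ in the $y_i^{\pm1}$, the path through $v,z_1v,z_1z_2v,\dots$ then has no backtracking. The word therefore moves $v$. So the free factor $\langle y_1,\dots,y_{n-1}\rangle$ injects into $Q$, a contradiction.

\subsubsection{Closed surfaces}
Let $S$ have $g\ge4$ crosscaps. As in \cite{AGH}, we pass to a symmetric quotient orbifold. Build $S$ from the round sphere by blowing up $g$ equally spaced points of the equator, that is, by replacing each with its circle of tangent lines. Call these one-sided circles $\mu_1,\dots,\mu_g$. The equator becomes a curve $\epsilon$ that crosses each $\mu_i$ once and has connected orientable complement.

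The symmetry group of the configuration, of order $4g$, acts on $S$. The quotient is a quadrilateral with mirror sides. In cyclic order, its sides lie on the meridian through the first point, on $\mu_1$, on $\epsilon$, and on the meridian halfway between the first two points. Its angle at the north pole is $\pi/g$, and the others are $\pi/2$. Thus $\pi_1(S)$ is normal of finite index in a hyperbolic reflection group $\Gamma=\langle r_1,r_2,r_3,r_4\rangle$, with generators numbered like the sides. The product $r_1r_3$ translates along a lift of $\mu_1$, and $r_2r_4$ translates along a lift of $\epsilon$.

Since $N$ is characteristic, it is normal in $\Gamma$, and $\Gamma/N$ acts properly and cocompactly on $\tilde S$. Suppose $\tilde S$ has more than one end. By Stallings's theorem \cite{Sta}, $\Gamma/N$ acts on a tree with finite edge stabilizers and no global fixed point. Cyclically adjacent $r_i$ generate finite groups, so their fixed trees meet. The four fixed trees have no common point, so one opposite pair of them is disjoint. The other two reflections fix the bridge of that pair pointwise.

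\medskip\noindent\emph{Case 1: $\Fix(r_1)\cap\Fix(r_3)=\emptyset$.}
Then $r_1r_3$ is hyperbolic on the tree and $r_2r_4$ fixes an edge. So $\mu_1$ is hyperbolic and $\epsilon$ is torsion. Let $K$ be the complement of an open regular neighborhood of $\epsilon$. By Proposition \ref{prop:fix}, the image of $K$ under any homeomorphism of $S$ is elliptic. Since $\chi(K)=2-g\le-2$ and $K$ has at most two boundary curves, it contains a one-holed torus. All one-holed tori in $S$ are equivalent under homeomorphisms, so they are all elliptic.

The complement of a M\"obius band around $\mu_1$ has $g-1\geq3$ crosscaps. So the boundary of the band is a boundary curve of a two-holed torus $Z$. Now $Z$ is a regular neighborhood of three simple loops that cross pairwise at one common point, and any two of them lie in a one-holed torus. By Lemma \ref{lem:serre}, $Z$ is elliptic. Hence $\mu_1^2$ is elliptic, a contradiction.

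\medskip\noindent\emph{Case 2: $\Fix(r_2)\cap\Fix(r_4)=\emptyset$.}
Let $\sigma=[v,u]$ be the bridge, with $v\in\Fix(r_4)$. It is fixed by $r_1$ and $r_3$, so $\mu_1$ is torsion. The rotation $\rho=r_4r_1$ pivots at $v$. The glide reflection $a_1=r_1r_3r_2$ pivots at $u$.

Base $\pi_1(S)$ at the north pole. Then $a_1$ is the loop that runs down the meridian to $\mu_1$, once around $\mu_1$, and back. The conjugate $a_i=\rho^{i-1}a_1\rho^{1-i}$ is the corresponding loop for $\mu_i$. After inverting all the $a_i$ if necessary, they are the standard crosscap generators. In particular $a_1$, $a_1a_2$, $a_1a_3$ and $a_1a_2a_3$ are represented by nonseparating curves. These curves miss $\mu_4$, so they have non-orientable complements. Therefore the one-sided curves $a_1$ and $a_1a_2a_3$ are equivalent under a homeomorphism, and so are the two-sided curves $a_1a_2$ and $a_1a_3$. In particular, $a_1a_2a_3$ is torsion.

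Let $F=\sigma\cup\rho\sigma\cup\rho^2\sigma$. For $i=1,2,3$, the vertex $u_i=\rho^{i-1}u$ is a leaf of $F$, and $a_i$ pivots at $u_i$. Since $\rho$ moves the first edge of $\sigma$, we have $u_1\neq u_2$ and $u_2\neq u_3$. By Lemma \ref{lem:pivot}, $a_1a_2$ is hyperbolic. So $a_1a_3$ and its conjugate $a_3a_1$ have infinite order in $Q$.

If $u_3\ne u_1$, then $a_1a_2a_3$ is hyperbolic by Lemma \ref{lem:pivot}. If $u_3=u_1$, then $a_3a_1$ fixes $u_1$ and fixes no edge, so it pivots at $u_1$. In that case $(a_3a_1)a_2$ is hyperbolic, and it is conjugate to $a_1a_2a_3$. Either way this contradicts the fact that $a_1a_2a_3$ is torsion. The proof of Theorem \ref{thm:non} is complete. \qed

\end{document}
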